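# Determining a Semisimple Lie Algebra from a Set of Degrees

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The set of irreducible degrees of a compact Lie group, without multiplicities, determines the semisimple part of its Lie algebra, provided that $\mathfrak{su}(2)$ is not a factor. Counting multiplicities, we decide exactly when two connected semisimple groups have the same degrees.

## 0. Introduction

For a compact Lie group $G$ with Lie algebra $\mathfrak g$, let $\mathrm{cd}(G)$ be the set of degrees of its irreducible complex representations. When $G$ is connected and semisimple, the degrees and their multiplicities are recorded by the Witten zeta-function $\zeta_G(s)=\sum_V(\dim V)^{-s}$. Larsen [10] proved that $\zeta_G$ determines $\mathfrak g$. Adapting a construction of Gassmann, he also showed that it need not determine $G$. This leaves two questions. Are the multiplicities needed? And which groups have the same zeta-function?

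The main theorem of this paper, Theorem 4.2, says that if $\mathfrak g$ has no ideal $\mathfrak{su}(2)$, then the *set* $\mathrm{cd}(G)$ determines $[\mathfrak g,\mathfrak g]$. The comparison is with all compact Lie groups, connected or not, and finitely many degrees may be ignored. The restriction is necessary: every connected semisimple $G$ with a factor of type $A_1$ satisfies $\mathrm{cd}(G\times \mathrm{SO}(3))=\mathrm{cd}(G)$. We also show that an almost simple group of rank at least $2$ is determined up to isomorphism, among connected semisimple groups, by its set of degrees. The only exception is the pair $\mathrm{Spin}(8)$, $\mathrm{SO}(8)$.

Theorem 4.5 answers the second question for all connected semisimple groups, factors of type $A_1$ included. We attach to the center of $G$ an explicit polynomial $\overline W_G$ and prove that $\zeta_G=\zeta_H$ if and only if $\overline W_G=\overline W_H$. Again finitely many coefficients may be ignored. Since $\overline W_G$ displays the simple factors of $\mathfrak g$, this contains Larsen's theorem.

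The closest earlier work is [10], and we know of no previous strengthening of its main theorem. For finite simple groups, the problem of discarding multiplicities is Huppert's conjecture [8], known for instance for the alternating groups [1] and the exceptional groups of Lie type [13]. For Lie algebras, Goldstein, Guralnick, and Stong [4] classified the irreducible modules whose degree is a product of two primes. Lübeck [11] recently showed that every simply connected semisimple group of rank greater than one has infinitely many coincidences of degrees not explained by automorphisms. Any proof must steer clear of such accidents.

From [10] we take the idea of studying degrees which can be factored in few ways. Larsen uses degrees divisible by large prime powers, and he needs multiplicities to remove those which arise by rescaling a weight. We use weights at which every factor in Weyl's formula is a constant times a prime. These are Zariski-dense by the work of Green, Tao, and Ziegler [5, 6, 7], which is our only deep input. At a general weight of this kind, every coincidence of degrees comes from a polynomial identity, as we prove in §1. The identities are analyzed in §2. In §3 we use them to prove an algebraic independence theorem for zeta-functions, and in §4 we deduce the main results.

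Examples are collected in §5. In particular, Gassmann's mechanism does not explain all equalities of zeta-functions: $\zeta_G$ does not even determine the order of the center of $G$.

## 1. Prime points

Root systems are reduced and come with a base. For a root system $R$, let $E_R$ be its rational span, $P_R\supset Q_R$ the weight and root lattices, and $\rho_R$ the half-sum of positive roots. Let $\Phi_R$ be the set of positive coroots, regarded as linear forms on $E_R$. Let $P_R^{++}$ be the set of weights at which they are all positive. By Weyl's formula, for $x\in P_R^{++}$ the irreducible representation of highest weight $x-\rho_R$ has degree
$$D_R(x)=\prod_{a\in\Phi_R}\frac{a(x)}{a(\rho_R)}.$$
The **class** of $x$ is the image of $x-\rho_R$ in $P_R/Q_R$.

We use the following case of the Main Theorem of [5], which was made unconditional by [6] and [7].

**Theorem 1.1** (Green–Tao–Ziegler): *Let $\psi_1,\dots,\psi_t$ be affine-linear forms on $\mathbb Z^r$ with non-negative integer coefficients, whose linear parts are non-zero and pairwise non-proportional. Suppose that no prime divides $\prod_i\psi_i(z)$ for all $z\in\mathbb Z^r$. Then for some $c>0$ and all large $X$, at least $cX^r(\log X)^{-t}$ integer points $z\in[1,X]^r$ make every $\psi_i(z)$ prime.*

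Let $R$ be non-empty. Fix $x_0\in P_R^{++}$ and a positive integer $M$ divisible by every $a(x_0)$, $a\in\Phi_R$. Write $p_a$ for the linear form $a/a(x_0)$, and set
$$\Omega(x_0,M)=\{x\in x_0+MP_R \mid p_a(x)\text{ is a positive prime for all }a\in\Phi_R\}.$$
This is a subset of $P_R^{++}$, and on it $D_R(x)=D_R(x_0)\prod_a p_a(x)$.

**Lemma 1.2:** *The set $\Omega(x_0,M)$ is Zariski-dense in $E_R$.*

*Proof:* Identify $P_R$ with $\mathbb Z^r$ by means of the fundamental weights. The forms
$$p_a(x_0+Mz)=1+\frac{M}{a(x_0)}\,a(z)$$
satisfy the hypotheses of Theorem 1.1, since distinct positive coroots are not proportional and all the forms equal $1$ at $z=0$. A non-zero polynomial has only $O(X^{r-1})$ integer zeros in $[1,X]^r$. $\square$

We say that a statement holds for **general** $x\in\Omega(x_0,M)$ if it holds outside the zero set of some non-zero polynomial. By the lemma, any finite number of such statements can be satisfied at once. For example, for general $x$ the primes $p_a(x)$ are distinct and exceed any bound given in advance.

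**Definition 1.3:** *A **monomial map** $f\colon R\to S$ is a polynomial map $E_R\to E_S$ such that*
$$b\circ f=c_b\prod_{a\in A_b}a\qquad(b\in\Phi_S),$$
*where $c_b\in\mathbb Q_{>0}$ and $\Phi_R$ is the disjoint union of the sets $A_b$, some of which may be empty. We define $\kappa(f)\in\mathbb Q_{>0}$ by $D_S\circ f=\kappa(f)D_R$.*

**Proposition 1.4:** *Fix $R$ and $x_0$ as above, a root system $S$, and $q\in\mathbb Q_{>0}$. The set $\mathcal F$ of monomial maps $f\colon R\to S$ with $\kappa(f)=q$ and $f(x_0)\in P_S$ is finite. If $M$ is sufficiently divisible, then for general $x\in\Omega(x_0,M)$, evaluation at $x$ is a bijection*
$$\mathcal F\longrightarrow\{y\in P_S^{++}\mid D_S(y)=qD_R(x)\},$$
*and $f(x)$ has the same class as $f(x_0)$ for every $f\in\mathcal F$.*

*Proof:* Put $K=qD_R(x_0)\prod_{b\in\Phi_S}b(\rho_S)$. By a *pattern* we mean a family of polynomials
$$F_b=k_b\prod_{a\in A_b}p_a\qquad(b\in\Phi_S),$$
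where $\Phi_R=\bigsqcup A_b$ and the $k_b$ are positive integers with product $K$. There are finitely many patterns. As $p_a(x_0)=1$, a polynomial map $f$ lies in $\mathcal F$ exactly when $(b\circ f)_b$ is a pattern. Thus $\mathcal F$ is finite.

For $M$ sufficiently divisible, $f(x_0+Mz)-f(x_0)\in Q_S$ for all $f\in\mathcal F$ and $z\in P_R$. Evaluation at $x$ then lands in the required set, and the assertion about classes holds. It is injective for general $x$.

Now suppose $y\in P_S^{++}$ and $D_S(y)=qD_R(x)$, that is,
$$\prod_b b(y)=K\prod_a p_a(x).$$
For general $x$, the primes $p_a(x)$ are distinct and divide neither the numerator nor the denominator of $K$. By unique factorization there is a pattern with $b(y)=F_b(x)$ for all $b$. Define $f$ by $b\circ f=F_b$ for the *simple* coroots $b$. Then $f(x)=y$, so $b\circ f-F_b$ vanishes at $x$ for every $b\in\Phi_S$. These differences belong to a finite list of polynomials independent of $x$. For general $x$ they must therefore be identically zero, and $f\in\mathcal F$. $\square$

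## 2. Monomial maps

Monomial maps need not be linear. For example, the identity
$$(x_1-x_2)(x_3-x_4)+(x_1-x_4)(x_2-x_3)=(x_1-x_3)(x_2-x_4)$$
gives a monomial map $A_3\to A_2$. Three-term relations of this kind are familiar from the theory of nets and multinets in hyperplane arrangements [3]. We do not need to classify them. It is enough to show that the non-linear maps all go in one direction.

**Definition 2.1:** *If $R$ has $m$ irreducible components, its **size** is the triple $(m,-|\Phi_R|,\operatorname{rank}R)$. Sizes are ordered lexicographically. A **similarity** of irreducible root systems is a monomial map which is a linear isomorphism. A similarity of arbitrary root systems is a direct sum of such maps along a bijection between their components.*

**Proposition 2.2:** *Let $f\colon R\to S$ be a monomial map, and suppose $S$ has no component of type $A_1$. Then neither has $R$, and $\operatorname{size}(R)\le\operatorname{size}(S)$. If the sizes are equal, $f$ is a similarity.*

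*Proof:* Let $R_i$ and $S_j$ denote the components. The polynomials $F_b=b\circ f$ are non-zero, pairwise coprime, and multihomogeneous for the decomposition $E_R=\bigoplus E_{R_i}$.

Fix $j$. If $b,b'$ are adjacent simple coroots of $S_j$, then $b+b'$ is a coroot and
$$F_b+F_{b'}=F_{b+b'}.$$
So $F_b$ and $F_{b'}$ have the same multidegree. By the connectedness of the Dynkin diagram and linearity, all $F_b$ with $b\in\Phi_{S_j}$ have the same multidegree.

We claim that it has at most one non-zero entry. Otherwise, for some $i$, the degree is positive both on $E_{R_i}$ and on the sum $E'$ of the other summands. Choose adjacent $b,b'$, which is possible as $S_j\ne A_1$. Write $F_b=g\otimes h$ and $F_{b'}=g'\otimes h'$, with $g,g'$ polynomials on $E_{R_i}$ and $h,h'$ polynomials on $E'$. Being coprime and non-constant, $g$ and $g'$ are linearly independent, and so are $h$ and $h'$. Then $F_b+F_{b'}$ is a tensor of rank two, while $F_{b+b'}$ has rank one. This proves the claim.

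Say that $S_j$ is *attached* to $R_i$ if the $i$th entry of its multidegree is non-zero, and call that entry $d_j$. Each $S_j$ is attached to at most one $R_i$, and
$$|\Phi_{R_i}|=\sum_{S_j\text{ attached to }R_i}d_j\,|\Phi_{S_j}|.$$
Every $R_i$ therefore has something attached to it. Hence $|\Phi_{R_i}|\ge3$, and $S$ has at least as many components as $R$.

If the numbers of components agree, attachment is a bijection and $|\Phi_S|\le|\Phi_R|$. If equality holds here too, every $d_j$ is $1$, so $f$ is a direct sum of linear maps $f_i\colon E_{R_i}\to E_{S_j}$. These are injective, because every $a\in\Phi_{R_i}$ is a multiple of some $b\circ f_i$. Thus $\operatorname{rank}R\le\operatorname{rank}S$, with equality only if all the $f_i$ are isomorphisms. $\square$

In the standard coordinates on $\mathbb Q^n$, both $D_{B_n}$ and $D_{C_n}$ are multiples of $\prod_i x_i\prod_{i<j}(x_i^2-x_j^2)$. At $\rho_{C_n}=\rho_{B_n}+(\frac12,\dots,\frac12)$, the first gives the degree of the spin representation. Therefore
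$$D_{B_n}=2^nD_{C_n}.\tag{1}$$
This identity is classical; see [2] for a version for characters. We identify $B_1=C_1=A_1$ and $B_2=C_2$.

**Lemma 2.3:** *Let $f\colon R\to S$ be a similarity of irreducible root systems, and let $N=|\Phi_R|$. Then for some $t\in\mathbb Q_{>0}$, one of the following holds:*

1. *$f=t\sigma$, where $\sigma$ is an isomorphism of Dynkin diagrams, and $\kappa(f)=t^N$;*
2. *$\{R,S\}=\{B_n,C_n\}$ with $n\ge3$, the map $f$ is multiplication by $t$ in standard coordinates, and $\kappa(f)=2^{\pm n}t^{n^2}$;*
3. *$R=S$ is $B_2$, $G_2$, or $F_4$, and $\kappa(f)=\ell^{N/2}t^N$, where $\ell=2,3,2$ respectively.*

*In particular, if $\kappa(f)=1$, then $f$ is a diagram isomorphism.*

*Proof:* The transpose of $f$ matches the rays of positive coroots. Simple coroots span the extremal rays of the positive cone, and the Coxeter label of two of them is the number of positive coroots in their span. So $f$ induces an isomorphism of Coxeter graphs.

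This isomorphism determines $f$ up to a positive scalar. Indeed, suppose a similarity $R\to R$ induces the identity. Its transpose is diagonal, with positive entries, in the basis of simple coroots. Some power of it fixes the ray of the highest coroot, which has no zero coordinate. Hence the entries are all equal.

If the graph isomorphism respects arrows, we are in case 1. If not, it either matches $B_n$ with $C_n$, $n\ge 3$, and (1) gives case 2, or it reverses the graph of $B_2$, $G_2$, or $F_4$. The reversal is realized by the usual map $\tau$ sending short roots to long roots and long roots to $\ell$ times short roots. This is a similarity with $\tau^2=\ell$, so $\kappa(\tau)=\ell^{N/2}$, which gives case 3. Finally, in cases 2 and 3 the valuation of $\kappa(f)$ at $2$, respectively $\ell$, is not divisible by $N$. $\square$

## 3. Partial zeta-functions

A **symbol** is a pair $(R,c)$, with $R$ irreducible and $c\in P_R/Q_R$, taken up to diagram isomorphism. Let $\zeta_{R,c}(s)$ be the sum of $D_R(x)^{-s}$ over the $x\in P_R^{++}$ of class $c$.

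For $B_n$ and $C_n$ we call the classes $0$ and $1$. For $B_n$, the weights of class $1$ form $\mathbb Z^n$ and those of class $0$ form $(\mathbb Z+\frac12)^n$. For $C_n$, the weight lattice is $\mathbb Z^n$ and the classes are distinguished by the parity of $\sum x_i$. Thus (1) gives
$$\zeta_{B_n,1}=2^{-ns}(\zeta_{C_n,0}+\zeta_{C_n,1})\qquad(n\ge1).\tag{2}$$
We will show that these account for all algebraic relations among the $\zeta_{R,c}$.

**Definition 3.1:** *The **basic series** are the Riemann zeta-function $\zeta=\zeta_{A_1,0}+\zeta_{A_1,1}$, the series $\zeta_{B_2,0}+\zeta_{B_2,1}$, and one series $\zeta_{R,c}$ for each symbol with $R\neq A_1,B_2$ which is not of the form $(B_n,1)$.*

We index the basic series by letters $v$ and write $\zeta_v=\sum_{y\in Y_v}D_{R_v}(y)^{-s}$. Here $R_v$ is irreducible and $Y_v\subset P_{R_v}^{++}$ is a fixed class or union of classes.

Let $R$ be irreducible, and let $\mathcal V_R$ be the set of $v$ for which there is a similarity $R\to R_v$. For $x\in P_R^{++}$ put
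$$L_v(x)=\sum_f D_{R_v}(f(x))^{-s},$$
summed over the similarities $f\colon R\to R_v$ with $f(x)\in Y_v$. This is a formal Dirichlet series, by the finiteness in Proposition 1.4, and it is zero for $v\notin\mathcal V_R$. Let $\mathcal K$ be the fraction field of the integral domain of formal Dirichlet series over $\mathbb C$.

**Lemma 3.2:** *Let $R$ be irreducible of rank at least $2$.*

1. *Every class contains an element of $P_R^{++}$ which is primitive in $P_R$.*
2. *The vectors $(L_v(x))_{v\in\mathcal V_R}$, for $x\in P_R^{++}$, span $\mathcal K^{\mathcal V_R}$.*

*Proof:* There are a simple coroot $a$ and a root $\alpha$ with $a(\alpha)=-1$. Adding a multiple of $\alpha$ to a weight $x$ of the given class, we arrange that $a(x)=1$. Now add large multiples of $|P_R/Q_R|\varpi$ for the fundamental weights $\varpi$ with $a(\varpi)=0$. This proves part 1.

If $R$ is $B_2$, $G_2$, or $F_4$, then $\mathcal V_R$ has a single element $v$, and the identity map shows that $L_v(x)\ne0$.

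If $R$ is simply laced, choose a primitive $x_v\in Y_v$ for each $v\in\mathcal V_R$. Every similarity has the form $t\sigma$, and $t\sigma x_v$ is a weight only if $t$ is an integer. So $D_R(x_v)^sL_w(x_v)$ is a Dirichlet series whose constant term is the number of $\sigma$ with $\sigma x_v\in Y_w$. This number is positive for $w=v$ and zero otherwise. The determinant of these series is therefore non-zero.

If $R$ is $B_n$ or $C_n$ with $n\ge3$, there are three sets $Y_v$. They consist of the strictly decreasing positive vectors which are, respectively, integral with even sum, integral with odd sum, and in $(\mathbb Z+\frac12)^n$. We have $L_v(x)\neq0$ exactly when some positive rational multiple of $x$ lies in $Y_v$. Take three strictly decreasing positive integer vectors, with exactly two, exactly one, and exactly $n$ odd coordinates. The resulting matrix is triangular with non-zero diagonal. $\square$

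**Theorem 3.3:** *The basic series are algebraically independent over the ring of Dirichlet polynomials.*

*Proof:* We first leave out $\zeta$. Suppose that
$$\sum_\mu\delta_\mu\,\zeta_\mu=0,$$
where $\mu$ runs over a finite non-empty set of distinct monomials $v_1\cdots v_k$ in the other indices, $\zeta_\mu=\prod_j\zeta_{v_j}$, and each $\delta_\mu=\sum_d\delta_\mu(d)d^{-s}$ is a non-zero Dirichlet polynomial. Put $S_\mu=\bigsqcup_j R_{v_j}$ and $Y_\mu=\prod_j Y_{v_j}$, so that $\zeta_\mu=\sum_{y\in Y_\mu}D_{S_\mu}(y)^{-s}$. Choose $\mu_0=w_1\cdots w_m$ such that $R=S_{\mu_0}$ has maximal size. Necessarily $m\ge1$.

Fix $x_0=(x_{0,1},\dots,x_{0,m})\in P_R^{++}$ and a positive integer $n$. For $x\in\Omega(x_0,M)$, the coefficient of the relation at the integer $n\prod_a p_a(x)$ is
$$\sum_{\mu,d}\delta_\mu(d)\;\#\Bigl\{y\in Y_\mu\Bigm| D_{S_\mu}(y)=\frac{n}{dD_R(x_0)}D_R(x)\Bigr\}=0.$$
Take $M$ sufficiently divisible and $x$ general. By Proposition 1.4, the cardinality here is the number of monomial maps $f\colon R\to S_\mu$ with $f(x_0)\in Y_\mu$ and $D_{S_\mu}(f(x_0))=n/d$. By Proposition 2.2 and the choice of $R$, all of these are similarities. As $n$ was arbitrary, we obtain
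$$\sum_{\mu=v_1\cdots v_m}\delta_\mu\sum_{\pi\in \mathfrak S_m}\prod_{i=1}^mL_{v_{\pi(i)}}(x_{0,i})=0,$$
the outer sum being over the monomials of degree $m$ in the relation.

The left side is the value of a fixed $\mathcal K$-multilinear form on the $m$ vectors $(L_v(x_{0,i}))_v$, where $v$ runs over $\mathcal V_{R_{w_i}}$. The $x_{0,i}$ can be chosen independently, so by Lemma 3.2 the form is zero. But its value on the coordinate vectors indexed by $w_1,\dots,w_m$ is a positive integer times $\delta_{\mu_0}$. This is a contradiction.

To include $\zeta$ we extract coefficients at a large prime, in the manner of Shapiro and Sparer [12]. Call a Dirichlet series *thin* if, for each $n$, its coefficient at $np$ vanishes for all large primes $p$. Thin series form a ring containing the Dirichlet polynomials.

This ring contains every basic series other than $\zeta$, by a crude form of the argument of [4]. Indeed, let $R$ be irreducible of rank at least $2$, with highest coroot $\theta$. If $D_R(x)=np$, then $p$ divides some $a(x)$, so $\theta(x)\ge p$. Since $\theta$ is a sum of two positive coroots, $\prod_a a(x)\ge p^2/2$, and this bounds $p$ in terms of $n$.

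Suppose now that $\sum_k\zeta^kF_k=0$ is a finite relation with every $F_k$ thin. For fixed $n$ and large $p$, the coefficient of $\zeta^kF_k$ at $np$ is $k$ times its coefficient at $n$. Hence $\sum_k k\,\zeta^kF_k=0$. Repeating the argument gives $\sum_k k^j\zeta^kF_k=0$ for all $j\ge0$, and by Vandermonde's determinant every $F_k$ is zero. Together with the first part, this proves the theorem. $\square$

## 4. The main theorems

Let $G$ be a compact Lie group, $G^0$ its identity component, and $R$ the root system of $G'=[G^0,G^0]$. Let $\Gamma_G$ be the image of $G$ in $\operatorname{Out}([\mathfrak g,\mathfrak g])$. It acts faithfully on $E_R$ by diagram automorphisms.

**Lemma 4.1:** *Every element of $\mathrm{cd}(G)$ has the form $kD_R(x)$, where $x\in P_R^{++}$, $k\le[G:G^0]$, and $k$ is a multiple of the orbit length $|\Gamma_Gx|$. If $x\in P_R^{++}$ has class $0$ and trivial stabilizer in $\Gamma_G$, then $|\Gamma_G|D_R(x)\in\mathrm{cd}(G)$.*

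*Proof:* By Clifford's theorem and Frobenius reciprocity, an irreducible representation of $G$ restricts to a sum of $k\le [G:G^0]$ mutually conjugate irreducible representations of $G^0$. They remain irreducible on $G'$, since $G^0$ is generated by $G'$ and its own center. Their highest weights for $G'$ run over one $\Gamma_G$-orbit with constant multiplicity. This gives the first assertion.

The image of $G$ in $\operatorname{Aut}([\mathfrak g,\mathfrak g])$ has the adjoint group as identity component and $\Gamma_G$ as component group. For the second assertion, induce to this image the representation of the adjoint group with highest weight $x-\rho_R$. The result is irreducible by Mackey's criterion. $\square$

**Theorem 4.2:** *Let $G$ and $H$ be compact Lie groups such that $\mathrm{cd}(G)$ and $\mathrm{cd}(H)$ differ by a finite set. If $\mathfrak g$ has no ideal isomorphic to $\mathfrak{su}(2)$, then $[\mathfrak g,\mathfrak g]\cong[\mathfrak h,\mathfrak h]$ and $|\Gamma_G|=|\Gamma_H|$.*

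*Proof:* Let $R$ and $S$ be the two root systems. By Lemma 4.1, the set of degrees is finite exactly when the root system is empty. We may therefore assume that both are non-empty.

Choose $M$ such that $MP_R\subset Q_R$ and Proposition 1.4 applies with $x_0=\rho_R$ and every $q=|\Gamma_G|/k$, $1\le k\le[H:H^0]$. A general $x\in\Omega(\rho_R,M)$ has class $0$ and trivial stabilizer. So $|\Gamma_G|D_R(x)$ lies in $\mathrm{cd}(G)$ and, being large, in $\mathrm{cd}(H)$. Thus
$$|\Gamma_G|\,D_R(x)=k\,D_S(y),\tag{3}$$
where $y\in P_S^{++}$ and $k\le[H:H^0]$ is a multiple of $|\Gamma_Hy|$. By Proposition 1.4, $y=f(x)$, where $f$ belongs to a finite set of monomial maps $R\to S$ independent of $x$.

We have not yet used the hypothesis on $\mathfrak g$, so there is also a monomial map $S\to R$. By Proposition 2.2, $S$ has no component $A_1$. The hypotheses are now symmetric in $G$ and $H$. Applying Proposition 2.2 in both directions, we see that $R$ and $S$ have the same size and that every monomial map between them is a similarity.

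In particular, the finitely many possible $f$ are linear isomorphisms. So for general $x$ the stabilizer of $y$ in $\Gamma_H$ is trivial, and $|\Gamma_H|$ divides $k$. On the other hand, $D_R(x)=\prod_ap_a(x)$ is a product of primes larger than $[H:H^0]$, so (3) shows that $k$ divides $|\Gamma_G|$. By symmetry $|\Gamma_G|$ divides $|\Gamma_H|$. Therefore $|\Gamma_G|=k=|\Gamma_H|$ and $\kappa(f)=1$.

Number the components so that $f=\bigoplus f_i$ with $f_i\colon R_i\to S_i$. Then
$$\kappa(f_i)\prod_{a\in\Phi_{R_i}}p_a(x)=D_{S_i}(y_i)\in\mathbb Z.$$
For general $x$, no $p_a(x)$ divides the denominator of any of the finitely many possible $\kappa(f_i)$. So the $\kappa(f_i)$ are positive integers with product $1$. By Lemma 2.3, every $f_i$ is a diagram isomorphism. $\square$

For the rest of this section, all groups are compact, connected, and semisimple. Let $R_1,\dots,R_m$ be the components of the root system of $G$. The character group of the center of $G$ is a subgroup $\mathcal C_G\subset\prod_iP_{R_i}/Q_{R_i}$. Every subgroup arises in this way, and the irreducible representations of $G$ correspond to the $x\in P_R^{++}$ whose class lies in $\mathcal C_G$. Taking one variable $X_{R,c}$ for each symbol, we define the **weight enumerator**
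$$W_G=\sum_{c\in\mathcal C_G}\ \prod_{i=1}^mX_{R_i,c_i}.$$
Substituting $\zeta_{R,c}$ for $X_{R,c}$ turns $W_G$ into $\zeta_G$.

Two classes give the same monomial exactly when they are conjugate under $\operatorname{Out}(\mathfrak g)$. Thus $W_G=W_H$ is the Gassmann condition used in [10, §5]. The weaker condition that the same monomials occur, possibly with different coefficients, is the analogue of Kronecker equivalence of number fields [9].

**Theorem 4.3:** *Suppose either that $G$ is almost simple of rank at least $2$, or that there is no $n\ge1$ for which both $B_n$ and $C_n$ occur among its components. (The second condition excludes $A_1$ and $B_2$.) Then $\mathrm{cd}(G)=\mathrm{cd}(H)$ if and only if the same monomials occur in $W_G$ and $W_H$.*

*Proof:* The condition is sufficient because the $\zeta_{R,c}$ have non-negative coefficients.

Conversely, by Theorem 4.2 we may assume that $G$ and $H$ have the same root system $R$. Given $c\in\mathcal C_G$, choose $x_0\in P_R^{++}$ of class $c$ with $x_{0,i}=\rho_{R_i}$ when $c_i=0$ and $x_{0,i}$ primitive otherwise, using Lemma 3.2. For $M$ sufficiently divisible, every $x\in\Omega(x_0,M)$ has class $c$, so $D_R(x)\in\mathrm{cd}(H)$. Propositions 1.4 and 2.2 give a similarity $f=\bigoplus f_i$ of $R$ with $\kappa(f)=1$ such that $f(x_0)$ is a weight with class in $\mathcal C_H$.

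Each $\kappa(f_i)$ is an integer. This is clear if $R$ is irreducible. It also holds if $c_i=0$, since $\kappa(f_i)$ is then the degree attached to $f_i(\rho_{R_i})$. In the remaining case, $R_i$ is not $G_2$ or $F_4$, since $c_i\ne0$, and the hypothesis leaves only case 1 of Lemma 2.3. There $t$ is an integer because $x_{0,i}$ is primitive.

It follows that every $\kappa(f_i)$ is $1$, so $f$ is a diagram automorphism and the monomial of $c$ occurs in $W_H$. We conclude by symmetry. $\square$

**Corollary 4.4:** *Let $G$ be almost simple of rank at least $2$. Then $\mathrm{cd}(G)=\mathrm{cd}(H)$ if and only if $G\cong H$ or the two groups are $\mathrm{Spin}(8)$ and $\mathrm{SO}(8)$.*

*Proof:* We must decide when two subgroups of $P_R/Q_R$ meet the same orbits of the diagram automorphism group. If $P_R/Q_R$ is cyclic, every subgroup is a union of orbits, so the two subgroups are equal. Otherwise $R=D_{2k}$. For $k\ge3$, the non-zero orbits are the vector class and the pair of half-spin classes, and the orbits which a subgroup meets determine it up to diagram automorphism. For $D_4$ there is only one non-zero orbit. It is met by the whole group, which gives $\mathrm{Spin}(8)$, and by the three subgroups of order $2$, which all give $\mathrm{SO}(8)$. $\square$

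Introduce new variables $u,T_1,T_2$, and let $\overline W_G$ be the polynomial obtained from $W_G$ by the substitutions
$$X_{B_n,0}\mapsto(1-u^n)T_n,\qquad X_{B_n,1}\mapsto u^nT_n\qquad(n=1,2),$$
$$X_{B_n,1}\mapsto u^n(X_{C_n,0}+X_{C_n,1})\qquad(n\ge3).$$

**Theorem 4.5:** *For any connected compact semisimple groups $G$ and $H$, the following are equivalent:*

1. *$\zeta_G=\zeta_H$;*
2. *for all large $n$, the two groups have the same number of irreducible representations of degree $n$;*
3. *$\overline W_G=\overline W_H$.*

*These conditions imply $\mathfrak g\cong\mathfrak h$. If $G$ has components of type $B_n$ for at most one value of $n\ge1$, they are equivalent to $W_G=W_H$.*

*Proof:* The variables of $\overline W_G$ other than $u$ correspond to distinct basic series. By equation (2), substituting these series and $u=2^{-s}$ turns $\overline W_G$ into $\zeta_G$. So condition 3 implies condition 1, which implies condition 2.

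Under condition 2, $\zeta_G-\zeta_H$ is a Dirichlet polynomial. Theorem 3.3 and the transcendence of $2^{-s}$ over $\mathbb C$ then show that $\overline W_G-\overline W_H$ involves only $u$. If one group is trivial, so is the other, by condition 2. Otherwise every term of $\overline W_G$ and $\overline W_H$ involves a variable other than $u$. In either case the difference is zero.

At $u=0$, the polynomial $\overline W_G$ becomes a sum of monomials, one for each $c\in\mathcal C_G$ which vanishes on all components of type $B_n$, $n\geq 1$. The sum is non-empty, and each of its monomials has one variable for each component of $R$, recording its type. Hence $\overline W_G$ determines $\mathfrak g$.

For the last assertion, assume $\overline W_G=\overline W_H$. Suppose that $G$, and hence $H$, has $k\ge0$ components $B_n$ and no component $B_{n'}$ with $n'\ne n$. Write
$$W_G-W_H=\sum_{j=0}^k X_{B_n,0}^{k-j}X_{B_n,1}^{j}\,U_j,$$
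where the $U_j$ contain no variables of type $B$. If $j$ is least with $U_j\ne0$, the coefficient of $u^{nj}$ in $\overline W_G-\overline W_H$ is $U_j$ times a non-zero polynomial, which is impossible. Thus $W_G=W_H$. The converse is clear. $\square$

## 5. Coincidences of degrees

We first show that the hypothesis of Theorem 4.2 is needed for every connected semisimple group which it excludes.

**Proposition 5.1:** *A connected compact semisimple group $G$ has the same set of degrees as such a group with a different Lie algebra if and only if $G$ has a component of type $A_1$.*

*Proof:* One direction is Theorem 4.2. For the other, multiplying an $A_1$-coordinate of $x\in P_R^{++}$ by a positive odd integer $t$ preserves the class of $x$ and multiplies $D_R(x)$ by $t$. The degrees of $\mathrm{SO}(3)$ are the positive odd integers, so $\mathrm{cd}(G\times\mathrm{SO}(3))=\mathrm{cd}(G)$. $\square$

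Connectedness is needed in Corollary 4.4, even if abelian direct factors are allowed as in Huppert's conjecture. For $A_2$ we have $3P\subset Q$ and $\rho\in Q$, so $27\,\mathrm{cd}(\mathrm{PSU}(3))\subset\mathrm{cd}(\mathrm{PSU}(3))$. An extraspecial group $F$ of order $3^7$ has degrees $1$ and $27$. Hence $\mathrm{PSU}(3)\times F$ and $\mathrm{PSU}(3)$ have the same set of degrees.

Finally, $\overline W_G$ cannot be replaced by $W_G$ in Theorem 4.5. Consider the quotients $G$ and $H$ of $\mathrm{SU}(2)^2\times\mathrm{Spin}(5)^3$ given by the following subgroups of $\mathbb F_2^2\times\mathbb F_2^3$:
$$\mathcal C_G=\{(00|000),\,(11|100)\},$$
$$\mathcal C_H=\{(00|000),\,(00|110),\,(10|101),\,(10|011)\}.$$
The zero element contributes equally to $\overline W_G$ and $\overline W_H$. Apart from the common factor $T_1^2T_2^3$, the non-zero element of $\mathcal C_G$ contributes $u^4(1-u^2)^2$. The non-zero elements of $\mathcal C_H$ contribute
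$$\bigl((1-u)^2+2u(1-u)\bigr)\,u^4(1-u^2)=u^4(1-u^2)^2.$$
Thus $\zeta_G=\zeta_H$, although $|\mathcal C_G|=2$ and $|\mathcal C_H|=4$. We have proved:

**Theorem 5.2:** *The Witten zeta-function of a connected compact semisimple group does not determine the order of its center. In particular, groups with the same zeta-function need not satisfy the Gassmann condition.*

## REFERENCES

[1] Bessenrodt, C.; Tong-Viet, H. P.; Zhang, J.: Huppert's conjecture for alternating groups. arXiv:1502.03425.

[2] Bouwknegt, P.; Ridout, D.: Presentations of Wess–Zumino–Witten fusion rings. arXiv:hep-th/0602057.

[3] Falk, M.; Yuzvinsky, S.: Multinets, resonance varieties, and pencils of plane curves. *Compositio Math.* **143** (2007) 1069–1088.

[4] Goldstein, D.; Guralnick, R.; Stong, R.: A lower bound for the dimension of a highest weight module. arXiv:1603.03076.

[5] Green, B.; Tao, T.: Linear equations in primes. *Annals of Math.* **171** (2010) 1753–1850.

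[6] Green, B.; Tao, T.: The Möbius function is strongly orthogonal to nilsequences. *Annals of Math.* **175** (2012) 541–566.

[7] Green, B.; Tao, T.; Ziegler, T.: An inverse theorem for the Gowers $U^{s+1}[N]$-norm. *Annals of Math.* **176** (2012) 1231–1372.

[8] Huppert, B.: Some simple groups which are determined by the set of their character degrees. I. *Illinois J. Math.* **44** (2000) 828–842.

[9] Jehne, W.: Kronecker classes of algebraic number fields. *J. Number Theory* **9** (1977) 279–320.

[10] Larsen, M.: Determining a semisimple group from its representation degrees. *Int. Math. Res. Not.* (2004); arXiv:math/0308033.

[11] Lübeck, F.: Representations with the same degree. arXiv:2601.18786.

[12] Shapiro, H. N.; Sparer, G. H.: On algebraic independence of Dirichlet series. *Comm. Pure Appl. Math.* **39** (1986) 695–745.

[13] Tong-Viet, H. P.: Huppert's conjecture for finite simple exceptional groups of Lie type. arXiv:2405.07422.
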